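\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}\def\E{\mathbb E}\def\P{\mathbb P}
\def\B{\mathbb B}\def\cC{\mathcal C}\def\cV{\mathcal V}\def\cH{\mathcal H}
\def\e{\varepsilon}\def\W{\dot W}\def\ud{\,\mathrm d}\def\Id{\mathrm{Id}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}

\title[Stochastic fractional diffusion systems]{Almost sure asymptotics for stochastic fractional diffusion systems with spatial Gaussian noise}
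\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact almost sure growth, in time and in space, of Stratonovich solutions to linear time-fractional diffusion systems with time-independent Gaussian coefficients. We also determine their upper tails and moments. Neither positivity, self-adjointness nor a Feynman--Kac formula is required. All the limits are given by one constant, the largest growth rate that a coefficient of unit Cameron--Martin norm can produce.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the following system in the Stratonovich sense:
\begin{equation}\label{e:main}
\begin{cases}
\displaystyle\Big(\partial^b-\frac{\nu}{2}\Delta\Big)u(t,x)=I^r\Big[\sum_{j=1}^J P_j\big(\W_j(x)\,u(t,x)\big)\Big], & t>0,\ x\in\R^d,\\
u(0,\cdot)=\Id,\quad\text{and}\quad \partial_tu(0,\cdot)=0\ \text{ if } b>1.
\end{cases}
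\end{equation}
Here $\partial^b$ is the Caputo derivative of order $b\in(0,2)$, and $I^r$ is the Riemann--Liouville integral of order $r$ (a derivative if $r<0$). The matrix $\nu=\operatorname{diag}(\nu_1,\dots,\nu_n)$ has positive diagonal entries. Each $P_j$ is an $n\times n$ matrix of differential operators with constant real coefficients, homogeneous of a common order $m\in\{0,1\}$. No symmetry or sign condition is placed on the $P_j$. The unknown $u$ is an $n\times n$ matrix, so $u(t,x)u_0$ is the solution started from the constant vector $u_0$. We write $|u|$ for the operator norm and abbreviate $P(Vf)=\sum_jP_j(V_jf)$.

For $n=J=1$, $P_1=\sqrt\theta$ and $r\ge0$, \eqref{e:main} is the stochastic fractional diffusion equation (SFDE) of Guo, Song and Wu \cite{GSW} with the ordinary Laplacian. If moreover $b=1$ and $r=0$, it is the parabolic Anderson model. The class also contains equations with complex potentials, linear reaction--diffusion systems with random rates, and dynamo equations. The growth of a magnetic field was one of the motivations for the theory of intermittency of Zel'dovich et al.\ \cite{Z}.

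The following assumptions are in force throughout.

\begin{assA}
The noises $\W_1,\dots,\W_J$ are independent, centered and Gaussian, with generalized covariance $\gamma(x)=\int e^{\mathrm i\xi\cdot x}\varphi(\xi)\ud\xi$. The density $\varphi$ is even, locally integrable and homogeneous of degree $\alpha-d$, and $\varphi(\xi)\ge c|\xi|^{\alpha-d}$ for some $c>0$.
\end{assA}

\begin{assB}
$0<\alpha<\min\{2,\,2(b+r)/b\}-m$.
\end{assB}

Assumption A covers the Riesz kernels $|x|^{-\alpha}$ and the fractional noises with all Hurst indices at least $1/2$. For $d=1$ it covers every Hurst index, including white noise. When $m=0$ and $r\ge0$, Assumption B is Dalang's condition $\alpha<2$.

A description of intermittency has two parts: the growth of the moments, and the much slower growth seen in a given realization of the medium. Both are known for the parabolic Anderson model. Its almost sure asymptotics were found in \cite{CM,GKM} for function-valued Gaussian potentials and by X.~Chen \cite{C14} for singular ones; see \cite{C16} for spatial asymptotics. Beyond the heat equation, exact moment asymptotics for time-independent noise were obtained in \cite{BCC,CE} in the Skorohod regime and in \cite{CH,GSW} in the Stratonovich regime; see also \cite{WXZ} for rough noise. All these works concern scalar equations. To our knowledge, the scalar heat equation was the only member of the class \eqref{e:main} whose almost sure growth was known.

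The obstacle is cancellation. The classical lower bound selects one favorable island of the potential and discards all Brownian paths that avoid it. For \eqref{e:main} nothing can be discarded, because the solution is not monotone in the potential and different islands contribute with different signs or phases. The eigenvalues may also be complex, so there is no Rayleigh--Ritz formula for them.

To state the results, put
\[
\chi:=2(b+r)-bm-\frac{b\alpha}{2}>0,\qquad
\|h\|_*^2:=(2\pi)^{-2d}\sum_{j=1}^J\int_{\R^d}\frac{|\widehat h_j(\xi)|^2}{\varphi(\xi)}\ud\xi ,
\]
where $\widehat h(\xi)=\int e^{-\mathrm i\xi\cdot x}h(x)\ud x$. Thus $\|\cdot\|_*$ is the Cameron--Martin norm of $\W=(\W_1,\dots,\W_J)$. A \emph{profile} is a function $h\in C_c^\infty(\R^d;\R^J)$. A number $\lambda$ with $\Re\lambda>0$ is an \emph{unstable eigenvalue} of $h$ if
\begin{equation}\label{e:eig}
\lambda^r\Big(\lambda^b-\frac\nu2\Delta\Big)f=P(hf)
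\end{equation}
has a nonzero bounded smooth solution $f$. With $\sup\emptyset=0$, define
\begin{equation}\label{e:Gamma}
\Gamma:=\sup\big\{\Re\lambda:\ \lambda\text{ is an unstable eigenvalue of a profile $h$ with }\|h\|_*\le1\big\}.
\end{equation}
This number is finite (Section~\ref{s:sol}). It is positive as soon as one profile, of any size, has an unstable eigenvalue. Our main result is the following.

\begin{theorem}[Almost sure growth in time]\label{t:time}
For every $x\in\R^d$, almost surely,
\begin{equation}\label{e:time}
\lim_{t\to\infty}\frac{1}{t(\log t)^{1/\chi}}\log\max_{0\le\tau\le t}|u(\tau,x)|=(2d)^{1/\chi}\,\Gamma .
\end{equation}
If $\Gamma>0$, then almost surely there is a set $\mathcal N\subset\R_+$ of density zero such that
\begin{equation}\label{e:density}
\lim_{t\to\infty,\ t\notin\mathcal N}\frac{\log|u(t,x)|}{t(\log t)^{1/\chi}}=(2d)^{1/\chi}\,\Gamma .
\end{equation}
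\end{theorem}

The same constant gives the heights of the peaks and the upper tail.

\begin{theorem}[Spatial growth and upper tail]\label{t:tail}
Suppose $\Gamma>0$.
\begin{enumerate}[(i)]
\item For every $t>0$, almost surely,
\[
\lim_{R\to\infty}(\log R)^{-1/\chi}\log\max_{|x|\le R}|u(t,x)|=(2d)^{1/\chi}\,\Gamma t .
\]
\item For every $c\in(0,1)$, as $y\to\infty$ and uniformly in $0<t\le y^{1-c}$,
\[
\log\P\big(|u(t,x)|>e^y\big)\sim-\frac12\Big(\frac{y}{\Gamma t}\Big)^{\chi}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Moments]\label{c:mom}
Suppose $\Gamma>0$. If $\chi>1$, set $\beta=\chi/(\chi-1)$. Then
\[
\log\E|u(t,x)|^p\sim\frac{\chi-1}{2}\Big(\frac{2\Gamma pt}{\chi}\Big)^{\beta},
\]
both as $t\to\infty$ with $p>0$ fixed and as $p\to\infty$ with $t>0$ fixed. If $\chi=1$, the $p$-th moment is finite for $2\Gamma pt<1$ and infinite for $2\Gamma pt>1$. If $\chi<1$, it is infinite for all $p,t>0$.
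\end{corollary}

\begin{proof}
We have $\E|u|^p=p\int_\R e^{py}\P(|u|>e^y)\ud y$, so the cases $\chi\le1$ follow from Theorem~\ref{t:tail}(ii). Let $\chi>1$, $y_0=p^{\beta-1}t^\beta$ and $\eta>0$. The range $y\le\eta y_0$ contributes at most $e^{\eta py_0}$. On $y\ge\eta y_0$, Theorem~\ref{t:tail}(ii) applies uniformly. For small $\eta$, Laplace's method gives $\log\E|u|^p\sim\max_{y>0}\{py-\frac12(y/(\Gamma t))^\chi\}$, which is the stated value.
\end{proof}

For the scalar SFDE, $\Gamma$ reduces to the variational constant of \cite{GSW}, which we normalize as
\[
\mathcal M:=\sup_{g\in H^1,\ \|g\|_2=1}\Big\{\|g^2\|_{\cH}-\int_{\R^d}|\nabla g|^2\ud x\Big\},\qquad
\|f\|_{\cH}^2:=\int_{\R^d}|\widehat f(\xi)|^2\varphi(\xi)\ud\xi .
\]

\begin{proposition}\label{p:scalar}
Let $n=J=1$ and $P_1=\sqrt\theta>0$. Then
$\Gamma^\chi\ge\theta(\nu/2)^{-\alpha/2}\mathcal M^{(4-\alpha)/2}>0$, and the first inequality is an equality if $r\ge0$.
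\end{proposition}

\begin{example}[SFDE]
In the scalar case with $r\ge0$ and $\alpha<2$, the limit in Theorem~\ref{t:time} is
\[
\Big(2d\,\theta\,(\nu/2)^{-\alpha/2}\mathcal M^{(4-\alpha)/2}\Big)^{1/\chi},\qquad \chi=2(b+r)-\frac{b\alpha}2 .
\]
This holds for every $d$ and every $b\in(0,2)$, whatever the sign of the fundamental solution. For $b=1$ and $r=0$ it is the rate found in \cite{C14}. Corollary~\ref{c:mom} returns the constant of \cite[Theorem 1.9]{GSW}.
\end{example}

\begin{example}[Diffusion with memory]
For $1<b<2$ and $r=1-b$, the scalar equation is
$\partial_tu=\frac\nu2I^{b-1}\Delta u+\sqrt\theta\,\W u$.
The results apply for $\alpha<2/b$, with $\chi=2-b\alpha/2$ and $\Gamma>0$.
\end{example}

\begin{example}[Dynamo]
The mean-field dynamo equation \cite{KR} with a random coefficient is
\[
\partial_t\mathbf B=\Delta\mathbf B+\operatorname{curl}(\W\mathbf B)\quad\text{on }\R^3 .
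\]
It has the form \eqref{e:main} with $m=1$ and $\chi=1-\alpha/2$, for $\alpha<1$. Here too $\Gamma>0$. Indeed, for a nonzero real $g\in C_c^\infty$, the operator $g\operatorname{curl}(1-\Delta)^{-1}g$ on $L^2$ is compact, self-adjoint and nonzero. If $w$ is an eigenvector with eigenvalue $\mu\neq0$, then $f=\operatorname{curl}(1-\Delta)^{-1}(gw)$ solves \eqref{e:eig} with $\lambda=1$ and $h=g^2/\mu$. So the field grows almost surely like $\exp\{(6\log t)^{2/(2-\alpha)}\Gamma t\}$, in the sense of Theorem~\ref{t:time}, while all its positive moments are infinite.
\end{example}

\begin{remark}
An energy estimate cannot give the constant $\Gamma$ in general. For example, $\Gamma=0$ if the $P_j$ are strictly upper triangular matrices, however large their entries. Our proofs use a sector of analyticity and exponential decay in space. They do not cover $b=2$ or a fractional Laplacian, both of which are allowed in the moment results of \cite{GSW}.
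\end{remark}

The main contribution is a way to prove sharp lower bounds in the presence of cancellation. It has three steps.

(1) We join the noise to the zero potential by a holomorphic curve, along a short piece of which the law of the noise hardly changes (Lemma~\ref{l:curve}). This transfers deterministic lower bounds to the random medium. In particular, an artificial island that is stronger than all natural ones is felt at the origin.

(2) A slightly weaker island can be planted at a random place with almost no change in the law of the noise (Lemma~\ref{l:plant}). We pass from the strong island to the weak one by analytic continuation in its amplitude.

(3) This alone would give convergence in probability. We plant many islands and show that a single amplitude has small influence on a bounded plurisubharmonic function of all of them. The error probabilities then become summable.

Several ingredients come from other subjects. The upper bound uses limit operators \cite{RRS}. Planting is familiar from random constraint satisfaction \cite{AC}, and subharmonicity as a safeguard against cancellation from quasi-periodic operators \cite{BG}. The passage from noise stability to influences follows the Fourier argument for Boolean functions \cite{OD}.

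Section~\ref{s:sol} constructs the solution, and Section~\ref{s:tech} contains the spectral and Gaussian estimates. The upper and lower bounds are proved in Sections~\ref{s:upper} and~\ref{s:lower}. Appendix~\ref{s:app} contains two lemmas on subharmonic functions and the proof of Proposition~\ref{p:scalar}. Positive constants $c,C$ may change from line to line.

\section{Mild Stratonovich solution}\label{s:sol}

Let $\cC^s=B^s_{\infty,\infty}(\R^d)$. By Assumption B we can fix $s,s'$ with
\[
\frac\alpha2<s<s',\qquad s+s'+m<2,\qquad \kappa_0:=b+r-\frac b2(s+s'+m)>0 .
\]
Let $X$ be the space of $\C^{n\times n}$-valued functions in $\cC^{s'}$. Let $\B$ be the closure of $C_c^\infty(\R^d;\C^J)$ in $\cC^{-s}$, with norm $\|\cdot\|$. Fix a smooth cutoff $0\le\zeta\le1$, equal to $1$ on $B(0,1)$ and compactly supported in $B(0,2)$, and put $\zeta_L=\zeta(\cdot/L)$.

We use the following standard facts \cite{BCD,Tr}.
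\begin{itemize}
\item Multiplication is continuous from $\cC^{-s}\times\cC^{s'}$ to $\cC^{-s}$.
\item $\|V\|$ is comparable to $\sup_y\|\zeta(\cdot-y)V\|$.
\item The embeddings of $\cC^{s_1}$ into $\cC^{s_2}$, $s_2<s_1$, are locally compact.
\item A Fourier multiplier with a symbol of order $-q$ gains $q$ derivatives. Its norm is controlled by finitely many symbol seminorms.
\end{itemize}

Fix $\vartheta$ with $\pi/2<\vartheta<\pi/\max(1,b)$, and let $\Sigma=\{\lambda\ne0:|\arg\lambda|\le\vartheta\}$. For $\lambda\in\Sigma$ and $V\in\B$ define
\[
K_\lambda(V)f:=\lambda^{-r}\Big(\lambda^b-\frac\nu2\Delta\Big)^{-1}P(Vf).
\]
On $\Sigma$ we have $|\lambda^b+\nu_i|\xi|^2/2|\ge c(|\lambda|^b+|\xi|^2)$. Hence
\begin{equation}\label{e:K}
\|K_\lambda(V)\|_{X\to X}\le C|\lambda|^{-\kappa_0}\|V\|\quad(|\lambda|\ge1),\qquad
\|K_\lambda(V)\|_{X\to\cC^{2-m-s}}\le C_\lambda\|V\|,
\end{equation}
with $C_\lambda$ locally bounded. If $V$ has compact support, then $K_\lambda(V)f$ and its derivatives decay exponentially at infinity, uniformly in $\|f\|_X\le1$ and locally uniformly in $\lambda$. Since $2-m-s>s'$, it follows that $K_\lambda(V)$ is compact on $X$ for every $V\in\B$. The unstable eigenvalues of a profile $h$ are exactly the points of $\{\Re\lambda>0\}$ where $I-K_\lambda(h)$ is not invertible.

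Taking the Laplace transform of \eqref{e:main}, with $V$ in place of $\W$, leads to the definition
\begin{equation}\label{e:u}
\widetilde u(\lambda,\cdot\,;V):=\lambda^{-1}(I-K_\lambda(V))^{-1}\Id,\qquad
u(t,\cdot\,;V):=\frac1{2\pi\mathrm i}\int e^{\lambda t}\,\widetilde u(\lambda,\cdot\,;V)\ud\lambda .
\end{equation}
The contour is the boundary of $\Sigma\cap\{|\lambda|\ge R\}$, where $R\ge C(1+\|V\|)^{1/\kappa_0}$. On this set $\|K_\lambda(V)\|\le1/2$. The Neumann series in \eqref{e:u} is the Picard series of the mild equation. The function $u$ is continuous in $(t,V)\in[0,\infty)\times\B$, entire in $V$, and equal to $\Id$ at $t=0$. Using the radius $R+1/t$ gives $\|u(t,\cdot\,;V)\|_X\le Ce^{Rt}$.

\begin{lemma}\label{l:local}
Let $M,L\ge1$. If $\|V\|,\|V'\|\le M$ and $V=V'$ on $B(x,L)$, then
\[
|u(t,x;V)-u(t,x;V')|\le C\exp\big(CtM^{1/\kappa_0}-cL\big).
\]
\end{lemma}

\begin{proof}
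Take $x=0$. We have
$\widetilde u(V')-\widetilde u(V)=(I-K_\lambda(V'))^{-1}K_\lambda(V'-V)\widetilde u(V)$.
Split $V'-V$ smoothly into $2d$ pieces $V_e$ supported in $\{y\cdot e\ge cL\}$, where $e$ runs over the signed coordinate vectors. Then $\|e^{-y\cdot e}V_e\|\le CMe^{-cL}$. Conjugation by $e^{-y\cdot e}$ shifts $\xi$ by an imaginary unit vector in the symbol. For $|\lambda|\ge C$ this preserves the first bound in \eqref{e:K}. The Neumann series thus gives $|\widetilde u(\lambda,0;V')-\widetilde u(\lambda,0;V)|\le C|\lambda|^{-1}e^{-cL}$ for $|\lambda|\ge CM^{1/\kappa_0}$. Insert this in \eqref{e:u}.
\end{proof}

We turn to the noise. The spectral measure of $\{|\xi|\le 2^j\}$ is $C2^{j\alpha}$. So the $j$-th Littlewood--Paley block of $\W$ has variance at most $C2^{j\alpha}$, and $\|h\|_{\cC^{-\alpha/2}}\le C\|h\|_*$. With \eqref{e:K}, the latter bound shows that $\Gamma<\infty$. Since $1/\varphi\le C|\xi|^{d-\alpha}$ is a tempered density, profiles are dense in the Cameron--Martin space, which is therefore contained in $\B$. The usual bounds for Gaussian suprema and Gaussian concentration give, for $L\ge2$, $y\ge0$ and any $s_0>\alpha/2$,
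\begin{equation}\label{e:noise}
\E\|\zeta_L\W\|_{\cC^{-s_0}}\le C\sqrt{\log L},\qquad
\P\big(\|\zeta_L\W\|>C\sqrt{\log L}+y\big)\le e^{-cy^2}.
\end{equation}

By \eqref{e:noise} and Lemma~\ref{l:local}, almost surely the limit
\[
u(t,x;h+z\W):=\lim_{L\to\infty}u(t,x;h+z\zeta_L\W)
\]
exists for all $h\in\B$, locally uniformly in $t$, $x$ and $z\in\C$. The \emph{mild Stratonovich solution} of \eqref{e:main} is $u(t,x):=u(t,x;\W)$.

The name is justified as follows. Heat kernel mollifications of $\W$ converge to $\W$ locally in $\cC^{-s}$, with a common $O(\sqrt{\log L})$ bound. By Lemma~\ref{l:local}, the corresponding solutions converge to $u(t,x;z\W)$, locally uniformly in $z$. Their Taylor coefficients in $z$, which are the mollified multiple integrals, converge as well. Thus $u$ is the sum of the Stratonovich expansion, and it agrees with the solution of \cite{GSW} when both are defined.

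\begin{lemma}\label{l:trunc}
Let $\eta>0$ and let $h$ range over a bounded subset of $\B$. There is $c>0$ such that, for $T$ large, $L\ge T^{1+\eta}$ and $0<\e\le1$,
\[
\P\Big(\max_{\tau\le T,\ |x|\le L/2}|u(\tau,x;h+\e\W)-u(\tau,x;h+\e\zeta_L\W)|>1\Big)\le\exp(-L^c/\e^2).
\]
\end{lemma}

\begin{proof}
Put $L_i=2^iL$ and $c'=\kappa_0\eta/(2+2\eta)$. By \eqref{e:noise}, outside an event of the stated probability we have $\|\e\zeta_{L_i}\W\|\le L_i^{c'}$ for all $i\ge0$. Since $TL_i^{c'/\kappa_0}=o(L_i)$, Lemma~\ref{l:local} bounds the change from $L_i$ to $L_{i+1}$ by $Ce^{-cL_i}$. Sum over $i$.
\end{proof}

Finally, we record the scaling. For $\Lambda>0$ let $V^\Lambda(x)=\Lambda^{-(b+r-bm/2)}V(\Lambda^{-b/2}x)$. A change of variables in \eqref{e:u}, together with Assumption A, gives
\begin{equation}\label{e:scale}
u(t,x;V)=u(\Lambda t,\Lambda^{b/2}x;V^\Lambda),\qquad
\W^\Lambda\overset{d}{=}\Lambda^{-\chi/2}\W,\qquad
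\|h^\Lambda\|_*=\Lambda^{-\chi/2}\|h\|_* .
\end{equation}
The unstable eigenvalues of $h^\Lambda$ are those of $h$ divided by $\Lambda$. Hence the supremum in \eqref{e:Gamma}, taken over $\|h\|_*\le\rho$ or over $\|h\|_*<\rho$, equals $\Gamma\rho^{2/\chi}$.

\section{Some technical results}\label{s:tech}

We use the analytic Fredholm theorem and the operator Rouch\'e theorem of Gohberg and Sigal \cite{GS} in the following form. Let $S(\lambda)$ be a holomorphic family of compact operators near the closure of a bounded domain $D$ with piecewise smooth boundary. Suppose $I-S$ is invertible on $\partial D$. Then $I-S$ fails to be invertible at finitely many points of $D$. Each has a finite positive multiplicity, which bounds the order of the pole of $(I-S)^{-1}$ there. If $S'$ is another holomorphic compact family and $\|(I-S)^{-1}(S'-S)\|<1$ on $\partial D$, then $I-S$ and $I-S'$ have the same total multiplicity in $D$.

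\subsection{A uniform resolvent bound}

For $\rho>0$ and $0<\delta\le1/3$, let $\cV(\rho,\delta)$ be the set of $V\in\B$ such that, for every $y\in\R^d$,
\begin{equation}\label{e:class}
V=h_y+e_y\quad\text{on }B(y,1/\delta),\qquad h_y\text{ real},\quad\|h_y\|_*\le\rho,\quad e_y\in\B,\quad\|e_y\|<\delta .
\end{equation}
Let $\cV_z(\rho,\delta)$ be the subset where one can take $h_y=0$ for $y=z$. These classes increase with $\delta$ and are stable under multiplication by numbers in $[0,1]$. Adding an element of norm at most $\delta'$ replaces $\delta$ by $\delta+\delta'$. All their elements satisfy $\|V\|\le C(1+\rho)$.

\begin{proposition}\label{p:res}
Let $\sigma>\Gamma\rho^{2/\chi}$. There are $\delta,C>0$ such that every $V\in\cV(\rho,\delta)$ satisfies $\|(I-K_\lambda(V))^{-1}\|\le C$ for $\Re\lambda\ge\sigma$, and
\begin{equation}\label{e:growth}
|u(\tau,x;V)|\le C\exp(\sigma\Re\tau+R|\Im\tau|),\qquad x\in\R^d,\quad|\arg\tau|\le\tfrac12(\vartheta-\tfrac\pi2).
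\end{equation}
Here $R$ depends only on an upper bound for $\rho$.
\end{proposition}

\begin{proof}
Choose $R$ so that the Neumann series applies for $|\lambda|\ge R$. For the remaining $\lambda$, the Fredholm alternative reduces the claim to the estimate $\|f\|_X\le C\|f-K_\lambda(V)f\|_X$.

Suppose this estimate fails. Then there are $\delta_i\to0$, $V_i\in\cV(\rho,\delta_i)$, $\lambda_i\to\lambda$ with $\Re\lambda\ge\sigma$, and $f_i$ with $\|f_i\|_X=1$, such that $g_i=K_{\lambda_i}(V_i)f_i$ satisfies $\|f_i-g_i\|_X\to0$. The $g_i$ are bounded in $\cC^{2-m-s}$, so interpolation gives $\|g_i\|_\infty\ge 2c>0$. After translations, $|g_i(0)|\ge c$. Along a subsequence, $f_i$ and $g_i$ converge locally in $\cC^{s'}$ to a nonzero $f\in X$.

By \eqref{e:class} at $y=0$ and weak compactness, we may also assume that $V_i\to h$ locally in $\cC^{-s}$, where $h$ is real and $\|h\|_*\le\rho$. The products $V_if_i$ are bounded in $\cC^{-s}$, so they converge to $hf$ as tempered distributions. Hence $f=K_\lambda(h)f$.

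Approximate $h$ in $\|\cdot\|_*$ by profiles of norm at most $\rho$. By Rouch\'e's theorem, these profiles have unstable eigenvalues converging to $\lambda$. Thus $\Re\lambda\le\Gamma\rho^{2/\chi}$, a contradiction.

For \eqref{e:growth} with $|\tau|\ge1$, move the contour in \eqref{e:u} to the boundary of $\Sigma\cap(\{|\lambda|\ge R\}\cup\{\Re\lambda\ge\sigma\})$. For $|\tau|\le1$ use the radius $R+1/|\tau|$.
\end{proof}

\begin{lemma}\label{l:class}
Fix $\rho$ and $\delta$. For $\e$ small, $L$ large and all $z\in\R^d$,
\begin{align*}
\P\big(\e\zeta_L\W\notin\cV(\rho,\delta)\big)&\le CL^de^{-\rho^2/(2\e^2)},\\
\P\big(\e\zeta_L\W\notin\cV_z(\rho,\delta)\big)&\le CL^de^{-\rho^2/(2\e^2)}+e^{-c/\e^2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $R=1/\delta+\sqrt d$ and $\delta'>0$. For small $\e$ we have $\P(\|\e\zeta_R\W\|<\delta')\ge1/2$. Fix $y$. By Borell's isoperimetric inequality \cite{Bo}, outside an event of probability at most $e^{-\rho^2/(2\e^2)}$ we can write $\e\W=h+e$ on $B(y,R)$, with $\|h\|_*\le\rho$ and $\|e\|<\delta'$. On that ball,
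\[
\e\zeta_L\W=\zeta_L(y)h+\big[\zeta_R(\cdot-y)(\zeta_L-\zeta_L(y))h+\zeta_Le\big].
\]
The bracket has norm at most $C\rho R/L+C\delta'$, which is less than $\delta$ for small $\delta'$ and large $L$. A union bound over $y\in\mathbb Z^d\cap B(0,3L)$ proves the first estimate. The second follows by also applying \eqref{e:noise} to $\zeta_R(\cdot-z)\W$.
\end{proof}

\subsection{Unstable profiles}

We need an unstable mode that is excited by the initial data and is not too small far away. Recall the following consequence of Carleman's estimate for the Laplacian \cite[Section 17.2]{Ho}, applied to each component:
\begin{equation}\label{e:ucp}
g\in C_c^\infty(\R^d;\C^N),\quad|\Delta g|\le C(|g|+|\nabla g|)\quad\Longrightarrow\quad g=0 .
\end{equation}

\begin{lemma}\label{l:far}
Let $f\ne0$ be a bounded solution of \eqref{e:eig}, where $h$ is a profile and $\Re\lambda>0$. There is a ball $\mathcal O\subset\R^d$ such that $|f(-z)|\ge e^{-C\ell}$ for all large $\ell$ and all $z\in\ell\mathcal O$.
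\end{lemma}

\begin{proof}
By \eqref{e:ucp}, some entry $f_1$ of $f$ does not have compact support. It satisfies $(k^2-\Delta)f_1\in C_c^\infty$ for some $k$ with $\Re k>0$. By the asymptotics of the Green function, $|x|^{(d-1)/2}e^{k|x|}f_1(x)$ converges uniformly, as $|x|\to\infty$, to a continuous function of $x/|x|$. It suffices to show that this function is not identically zero.

This is clear for $d=1$. For $d\ge2$ and large $|x|$, each spherical harmonic coefficient of $f_1$ is a multiple of $|x|^{1-d/2}\mathsf K_{l+d/2-1}(k|x|)$, where $\mathsf K$ is the modified Bessel function. For every $l$, this is asymptotic to a nonzero multiple of $|x|^{-(d-1)/2}e^{-k|x|}$. A zero limit would therefore force $f_1$ to have compact support.
\end{proof}

\begin{lemma}\label{l:pole}
If $0<\sigma<\Gamma\rho^{2/\chi}$, there is a profile $h$ with $\|h\|_*<\rho$ such that $\lambda\mapsto\widetilde u(\lambda,\cdot\,;h)$ has a pole in $\{\Re\lambda>\sigma\}$.
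\end{lemma}

\begin{proof}
Choose a profile $h$ with $\|h\|_*<\rho$ and an unstable eigenvalue $\lambda_0$ with $\Re\lambda_0>\sigma$. The operator
\[
\mathcal Lf=\lambda_0^r\big(\lambda_0^b-\tfrac\nu2\Delta\big)f-P(hf)
\]
from $H^2$ to $L^2$ is Fredholm of index zero and has a kernel. So its transpose has a null vector $f^*\neq0$:
\begin{equation}\label{e:adj}
\lambda_0^r\big(\lambda_0^b-\tfrac\nu2\Delta\big)f^*=\sum_jh_jP_j^{\mathsf t}f^* .
\end{equation}
The function $f^*$ is smooth and decays exponentially, together with its derivatives.

Suppose the lemma is false, and let $h'$ be any profile. For small real $z$, the function $\widetilde u(\lambda,\cdot\,;h+zh')$ then extends holomorphically to $\lambda_0$. By Cauchy's formula on a small circle, its value at $\lambda_0$ is differentiable in $z$. Let $v$ be this value at $z=0$, and $w$ its derivative there. Then
\[
v=\lambda_0^{-1}\Id+K_{\lambda_0}(h)v,\qquad \mathcal Lw=P(h'v).
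\]
Pair the second identity with $f^*$. As $h'$ is arbitrary, we get $(P_j^{\mathsf t}f^*)^{\mathsf T}v=0$ for all $j$. By the first identity, $v(x)$ is invertible for large $|x|$. So $P_j^{\mathsf t}f^*=0$ outside a ball.

Let $\Pi$ run over the spectral projections of $\nu$, and put $g_{j,\Pi}=P_j^{\mathsf t}\Pi f^*$. For fixed $j$ and outside a ball, these functions sum to zero and are eigenfunctions of $\Delta$ with distinct eigenvalues. Hence each of them has compact support. Applying $P_i^{\mathsf t}\Pi$ to \eqref{e:adj} shows that the family $g=(g_{j,\Pi})$ satisfies the inequality in \eqref{e:ucp}. Thus $g=0$, and then \eqref{e:adj} gives $f^*=0$, a contradiction.
\end{proof}

The next result reduces the growth caused by a dominant island to a lower bound for a \emph{bounded} holomorphic function of the background.

\begin{proposition}\label{p:dom}
Let $h$ be a profile such that $\widetilde u(\lambda,\cdot\,;h)$ has a pole $\lambda_0$, where $\Re\lambda_0>\sigma_0>\Gamma\rho^{2/\chi}$. There are $\delta,c_1,C>0$ and a nonzero bounded matrix solution $\phi$ of \eqref{e:eig} at $\lambda_0$ with the following property. For every $z\in\R^d$ there is a matrix function $F_z$, holomorphic near $\cV_z(\rho,\delta)$, such that:
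\begin{enumerate}[(i)]
\item $|F_z|\le C$ on $\cV_z(\rho,\delta)$, and $F_z(0)=\phi(-z)$;
\item if $T\ge C$, $V\in\cV_z(\rho,\delta)$ and $|F_z(V)|\ge e^{-c_1T}$, then
\[
\max_{T-1\le\tau\le T}|u(\tau,0;V+h(\cdot-z))|\ge e^{\sigma_0T}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\bar h=h(\cdot-z)$. All constants below are independent of $z$ and $V$. Choose $\sigma_0<\sigma<\sigma_1<\Re\lambda_0$ so that $h$ has no eigenvalue in the strip $\sigma\le\Re\lambda\le\sigma_1$. Let $D=\{\Re\lambda>\sigma,\ |\lambda|<R\}$, with $R$ so large that the Neumann series applies to $V+\bar h$ for $|\lambda|\ge R$. For small $\delta$ and $\lambda\in\overline D$, Proposition~\ref{p:res} allows us to write
\begin{gather*}
I-K_\lambda(V+\bar h)=(I-K_\lambda(V))(I-S(\lambda)),\\
S(\lambda)=K_\lambda(\bar h)+(I-K_\lambda(V))^{-1}K_\lambda(V)K_\lambda(\bar h).
\end{gather*}
Now $V$ is the sum of an element of norm less than $\delta$ and a bounded element vanishing on $B(z,1/\delta)$. Since $K_\lambda(\bar h)f$ decays exponentially away from $z$,
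\[
\|S(\lambda)-K_\lambda(\bar h)\|\le C(\delta+e^{-c/\delta}).
\]

For small $\delta$, the function $g(\lambda)=\widetilde u(\lambda,0;V+\bar h)$ is therefore uniformly bounded on $\partial D$, and $I-S$ is invertible in the strip. By Rouch\'e's theorem there is a monic polynomial $Q$ such that $Qg$ is holomorphic in $D$. Its degree $N$ is fixed, and its roots lie in $D\cap\{\Re\lambda>\sigma_1\}$. Moving the contour gives, for $\tau\ge1$,
\begin{equation}\label{e:p}
u(\tau,0;V+\bar h)=p(\tau)+O(e^{\sigma\tau}),\qquad p(\tau)=\frac1{2\pi\mathrm i}\int_{\partial D}e^{\lambda\tau}g(\lambda)\ud\lambda,\qquad Q(\partial_\tau)p=0 .
\end{equation}

Choose a polynomial $q$ such that the only pole of $q(\lambda)\widetilde u(\lambda,\cdot\,;h)$ in $D$ is a simple pole at $\lambda_0$. Its residue $\phi$ is a nonzero multiple of the leading Laurent coefficient of $\widetilde u$ there, so $\phi=K_{\lambda_0}(h)\phi$. Define
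\[
F_z(V):=\frac1{2\pi\mathrm i}\int_{\partial D}q(\lambda)g(\lambda)\ud\lambda=\big(q(\partial_\tau)p\big)(0).
\]
This function satisfies (i).

For (ii) we use an elementary case of Tur\'an's inequality \cite{Tu}. Let $\mathbf p=(p,p',\dots,p^{(N-1)})$. Then $\mathbf p'=A\mathbf p$, where the companion matrix $A$ of $Q$ is uniformly bounded and has its spectrum in $\{\Re\lambda>\sigma_1\}$. Schur triangularization gives $\|e^{-TA}\|\le CT^Ne^{-\sigma_1T}$. Moreover $|\mathbf p(T)|\le C\max_{[T-1,T]}|p|$. This follows by compactness, since $Q$ ranges over a bounded set and a nonzero solution cannot vanish on an interval. Hence
\[
|F_z(V)|\le C|\mathbf p(0)|\le CT^Ne^{-\sigma_1T}\max_{[T-1,T]}|p| .
\]
With \eqref{e:p}, this proves (ii) for $c_1=(\sigma_1-\sigma)/2$.
\end{proof}

\subsection{Two Gaussian lemmas}

\begin{lemma}[A curve from the noise to zero]\label{l:curve}
There is a constant $A$ with the following property. For every large $L$ there is a random holomorphic function $\Xi:\{|z|<L\}\to\B$ with $\Xi(1)=0$ such that:
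\begin{enumerate}[(i)]
\item with probability at least $1-1/L$, we have $\|\Xi(z)-(1-z)\zeta_L\W\|\le1/L$ for all $|z|<L$;
\item for each $z\in[0,L^{-A}]$, the laws of $\Xi(z)$ and $\zeta_L\W$ are within $1/L$ in total variation.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y=\zeta_L\W$ and fix $s_0\in(\alpha/2,s)$. Take a sufficiently smooth compactly supported wavelet basis \cite{Tr}, and let $\Pi_j$ be the projection on the levels up to $j$. Then $\Pi_jY$ depends on at most $C(2^jL)^d$ Gaussian variables, and
\[
\E\big\|Y-\E[Y\mid\Pi_jY]\big\|\le2\,\E\|Y-\Pi_jY\|\le C2^{-j(s-s_0)}\sqrt{\log L}.
\]
So for some constant $A$ there are increasing $\sigma$-fields $\mathcal F_k$, $k\ge1$, generated by at most $L^{(A-1)k}$ linear functionals of $Y$, with $\E\|Y-\E[Y\mid\mathcal F_k]\|\le L^{-8k}$.

Let $Y_k$ be the martingale differences, with $\mathcal F_0$ trivial. They are linear images of independent standard Gaussian vectors of dimensions $n_k\le L^{(A-1)k}$. Also $\E\|Y_k\|\le2L^{-4k}$ for $k\ge2$. Define
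\[
\Xi(z):=\sum_{k\ge1}(1-z^k)Y_k .
\]
Then $\Xi(z)-(1-z)Y=\sum_{k\ge2}(z-z^k)Y_k$. The expectation of $\sum_{k\ge2}2L^k\|Y_k\|$ is $O(L^{-6})$. This proves that the series converges, and it gives (i).

For $z\in[0,L^{-A}]$, multiplying the $k$-th Gaussian vector by $1-z^k$, for all $k$, costs relative entropy at most $C\sum_kn_kz^{2k}=o(L^{-2})$. Pinsker's inequality gives (ii).
\end{proof}

We will use (ii) in the following form. If $\mathcal A\subset\B$ is a Borel set and $w=L^{-A}$, then
\begin{equation}\label{e:avg}
\P(\zeta_L\W\in\mathcal A)\le\frac1L+\frac1w\,\E\big|\{z\in[0,w]:\Xi(z)\in\mathcal A\}\big| .
\end{equation}

\begin{lemma}[Planting an island]\label{l:plant}
Let $0<\eta\le1/8$ and $\e^{-2}=2d\log N$, with $N$ large. Let $h$ be a profile with $\|h\|_*\le1-2\eta$. Let $Z$ be independent of $\W$ and uniform on a ball of radius at least $c_0N^{1-\eta}$. Then the laws of $\e\W+h(\cdot-Z)$ and $\e\W$ are within $CN^{-c}$ in total variation. The constants are uniform for $h$ in a bounded subset of the Schwartz space.
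\end{lemma}

\begin{proof}
We use a truncated second moment. Put $a=\|h\|_*^2/\e^2$ and $\varrho(z)=\langle h,h(\cdot-z)\rangle_*$. By the Cameron--Martin formula, the likelihood ratio is $M=\mathbf E_Ze^{G_Z-a/2}$. Here $(G_z)$ is a centered Gaussian field with covariance $\varrho(z-z')/\e^2$.

Since $|\widehat h|^2/\varphi\in L^{q'}$ for some $q'\in(1,2]$, the Hausdorff--Young inequality gives $\varrho\in L^q$ for some finite $q$. For an independent copy $Z'$ of $Z$, it follows that
\[
\mathbf E|\varrho(Z-Z')|^q\le CN^{-d(1-\eta)}.
\]

Let $M'$ be $M$ with the indicator of $\{G_Z\le a+\eta/\e^2\}$ inserted. Then $\E(M-M')\le e^{-\eta^2/(2\e^2)}=N^{-d\eta^2}$. The truncated integrand is at most $e^{a/2+\eta/\e^2}\le N^{d(1-3\eta/2)}$. In $\E M'^2$, we use this bound for one factor when $|\varrho(Z-Z')|>\e^2$, and drop the truncation otherwise. This gives
\[
\E M'^2\le1+2\e^{-2}\,\mathbf E|\varrho(Z-Z')|+N^{d(1-3\eta/2)}\e^{-2q}\,\mathbf E|\varrho(Z-Z')|^q\le1+CN^{-c}.
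\]
Hence $\E|M-1|\le CN^{-c}$.
\end{proof}

\section{Upper bound}\label{s:upper}

\begin{proposition}\label{p:upper}
Let $\sigma>\Gamma\rho^{2/\chi}$ and $\eta>0$. For $T$ large, $\e$ small and $L\ge T^{1+\eta}$,
\[
\P\Big(\max_{\tau\le T,\ |x|\le L/2}|u(\tau,x;\e\W)|>e^{\sigma T}\Big)\le CL^de^{-\rho^2/(2\e^2)}.
\]
\end{proposition}

\begin{proof}
Combine Lemmas~\ref{l:trunc} and~\ref{l:class} with \eqref{e:growth} for a slightly smaller $\sigma$.
\end{proof}

Each limit in Theorems~\ref{t:time} and~\ref{t:tail} corresponds to a choice of $\Lambda$ in \eqref{e:scale}. We always put
\begin{equation}\label{e:par}
T=\Lambda t,\qquad\e=\Lambda^{-\chi/2}.
\end{equation}

\begin{proof}[Upper bound in Theorem \ref{t:time}]
Take $\Lambda=(2d\log t)^{1/\chi}$, $\rho=1+\eta$ and $L=T^{1+\eta}$. Since $T=t^{1+o(1)}$, the probability in Proposition~\ref{p:upper} is $O(t^{-c})$. Apply the Borel--Cantelli lemma along $t_i=(1+\eta)^i$, use the monotonicity of the running maximum, and let $\eta\downarrow0$.
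\end{proof}

\begin{proof}[Upper bounds in Theorem \ref{t:tail}]
For (i), take $\Lambda=(2d\log R)^{1/\chi}$, $\rho>1$ and $L=2\Lambda^{b/2}R$. The probability is $O(R^{-c})$, and we argue in the same way along $R_i=2^i$.

For (ii), take $\Lambda=y/t$, so that $T=y$ and $\e\le T^{-c\chi/2}$. Take $L=T^2$ and $\sigma=1$. Then $\e^2\log L\to0$, and we let $\rho\uparrow\Gamma^{-\chi/2}$.
\end{proof}

\section{Lower bound}\label{s:lower}

If $\Gamma=0$, the lower bound in \eqref{e:time} holds because $|u(0,x)|=1$. From now on $\Gamma>0$. By stationarity we take $x=0$.

\subsection{Proof of Theorem \ref{t:tail}}

\begin{proposition}\label{p:shift}
Let $0<\sigma<\Gamma\rho^{2/\chi}$ and $c_0\in(0,1)$. For large $T$ there are profiles $h_T$, bounded in the Schwartz space, with $\|h_T\|_*\le\rho$ and
\[
\P\big(|u(T,0;h_T+\e\W)|\le e^{\sigma T}\big)\le C/T\qquad\text{for all }0<\e\le T^{-c_0}.
\]
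\end{proposition}

\begin{proof}
Put $\bar\sigma=\Gamma\rho^{2/\chi}$ and let $\kappa>0$ be small. Lemma~\ref{l:pole} gives a profile of norm less than $\rho$ with a pole in $\{\Re\lambda>\bar\sigma-\kappa\}$. Apply Proposition~\ref{p:dom} to it, with a small number in place of $\rho$, with $V=0$, and with a fixed $z$ such that $\phi(-z)\ne0$. We obtain a translate $h$ of the profile and, for each large $T$, a time $T'\in[T-1,T]$ with $|u(T',0;h)|\ge e^{(\bar\sigma-\kappa)T}$. By \eqref{e:scale}, $h_T=h^{T/T'}$ satisfies
\[
\|h_T\|_*\le\rho,\qquad|u(T,0;h_T)|\ge e^{(\bar\sigma-\kappa)T}.
\]

Let $L=T^2$ and $R=T^{c_0/2}$. With probability at least $1-C/L$, the event in Lemma~\ref{l:curve}(i) occurs and $\|\zeta_L\W\|\le\log T$. Then $\|\e\Xi(z)\|=o(1)$ uniformly in $|z-1|<R$. By Proposition~\ref{p:res}, the subharmonic function
\[
\psi(z)=T^{-1}\log|u(T,0;h_T+\e\Xi(z))|-\bar\sigma-2\kappa
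\]
is nonpositive on this disc. Also $\psi(1)\ge-3\kappa$.

Lemma~\ref{l:sub}(ii) gives $\psi\ge-C_1\kappa$ on all but a fraction $1/L$ of $[0,L^{-A}]$. Here $C_1$ depends only on $A$ and $c_0$, so we can choose $\kappa$ with $\bar\sigma-C_1\kappa>\sigma$. Now use \eqref{e:avg} and Lemma~\ref{l:trunc}.
\end{proof}

\begin{proof}[Lower bounds in Theorem \ref{t:tail}]
For (ii), take $\Lambda=y/t$ in \eqref{e:par}, $\sigma=1$ and $\rho>\Gamma^{-\chi/2}$. By the Cameron--Martin formula and the Neyman--Pearson lemma, an event of probability at least $1/2$ for $h_T+\e\W$ has probability at least $\Phi(-\rho/\e)$ for $\e\W$. Here $\Phi$ is the standard normal distribution function. Hence
\[
\liminf\e^2\log\P\big(|u(T,0;\e\W)|>e^T\big)\ge-\rho^2/2 .
\]
Let $\rho\downarrow\Gamma^{-\chi/2}$.

For (i), take $\Lambda=(2d\log R)^{1/\chi}$, $\rho=1-2\eta$ and $0<\sigma<\Gamma\rho^{2/\chi}$. Let $Z$ be uniform on $B(0,R)$. By stationarity, $u(T,Z;h_T(\cdot-Z)+\e\W)$ has the law of $u(T,0;h_T+\e\W)$. Lemma~\ref{l:plant} and Proposition~\ref{p:shift} give
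\[
\P\Big(\max_{|x|\le R}|u(T,x;\e\W)|\le e^{\sigma T}\Big)\le C/T+CR^{-c}.
\]
As $\Lambda\ge1$, the same bound holds for $\max_{|x|\le R}|u(t,x)|$. It is summable along $\log R_i=i^{2\chi}$, and $\log R_{i+1}/\log R_i\to1$. Apply the Borel--Cantelli lemma and monotonicity, then let $\sigma\uparrow\Gamma\rho^{2/\chi}$ and $\eta\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:time}}

Take $\Lambda=(2d\log t)^{1/\chi}$ in \eqref{e:par}, and set
\[
U(V):=\max_{0\le\tau\le T}|u(\tau,0;V)|\ge1 .
\]
The function $\log U$ is continuous and plurisubharmonic on $\B$. We will prove that there is an absolute constant $C_2$ such that, for every small $\kappa>0$ and all large $t$,
\begin{equation}\label{e:goal}
\P\big(U(\e\W)<e^{(\Gamma-3C_2\kappa)T}\big)\le C(\log T)^{-2}.
\end{equation}
This bound is summable along every geometric sequence of times, so it implies the lower bound in \eqref{e:time}.

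We choose the parameters in the following order.
\begin{itemize}
\item Let $\delta_0$ be given by Proposition~\ref{p:res} for $\rho=1$ and $\sigma=\Gamma+\kappa$.
\item Let $C_*$ be such that $\|\cdot\|\le C_*\|\cdot\|_*$. Take $\eta\in(0,1/8)$ with $40C_*\eta<\delta_0/2$.
\item Take $\sigma_0$ strictly between $\Gamma(1+\eta)^{2/\chi}$ and $\Gamma(1+2\eta)^{2/\chi}$. Lemma~\ref{l:pole} gives a profile $h$ with $\|h\|_*<1+2\eta$ and a pole in $\{\Re\lambda>\sigma_0\}$.
\item Apply Proposition~\ref{p:dom} with $\rho=1+\eta$ to get $\delta$, $c_1$, $\phi$ and $F_z$. Apply Lemma~\ref{l:far} to $\phi$ to get the ball $\mathcal O$.
\end{itemize}
Put
\[
L=T^{1+\eta},\qquad\ell=T^{1-\eta},\qquad Y=\e\zeta_L\W .
\]
Since $\e^{-2}=2d\log t$ and $T=t^{1+o(1)}$, Lemma~\ref{l:class} gives, for each fixed $\delta'$,
\begin{equation}\label{e:good}
\sup_z\P\big(Y\notin\cV_z(1+\eta,\delta')\big)\le CT^{-c}.
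\end{equation}

\medskip\noindent
\textbf{Step 1: a dominant island is felt at the origin.}
Let $Z$ be uniform on $\ell\mathcal O$ and independent of $\W$. We claim that
\begin{equation}\label{e:step1}
\P\big(U(Y+h(\cdot-Z))<e^{\Gamma T}\big)\le CT^{-c}.
\end{equation}

Condition on $Z$. Suppose that $Y\in\cV_Z(1+\eta,\delta/2)$ and that the event in Lemma~\ref{l:curve}(i) occurs. If $z$ is within $\delta'$ of $[0,1]$, then $\e\Xi(z)$ differs from $aY$, for some $a\in[0,1]$, by at most $C\delta'+1/L$ in norm. So $\e\Xi(z)\in\cV_Z(1+\eta,\delta)$ for all $z$ in a fixed convex neighborhood of $[0,1]$.

On this neighborhood, $\log(|F_Z(\e\Xi(z))|/C)$ is subharmonic and nonpositive. Its value at $z=1$ is $\log(|\phi(-Z)|/C)\ge-C\ell$. By Lemma~\ref{l:sub}(i),
\[
|F_Z(\e\Xi(z))|\ge e^{-C\ell\log L}\ge e^{-c_1T}
\]
on all but a fraction $1/L$ of $[0,L^{-A}]$. Proposition~\ref{p:dom}(ii), \eqref{e:avg} and \eqref{e:good} now give \eqref{e:step1}.

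\medskip\noindent
\textbf{Step 2: planting weaker islands.}
Let $k=\lceil(\log T)^8\rceil$. Let $Z_1,\dots,Z_k$ be copies of $Z$, and let $\omega$ be uniform on $\mathbb T^k=(\R/2\pi\mathbb Z)^k$. We take these variables and $\W$ to be independent. Define
\[
V(\omega):=Y+\sum_{i=1}^ka(\omega_i)\,h(\cdot-Z_i),\qquad a(z):=1-5\eta+\eta\cos z .
\]
For real $\omega_i$ we have $\|a(\omega_i)h\|_*\le1-2\eta$. Also $\zeta_L=1$ on the supports of the islands. Convolution does not increase total variation distance. So $k$ applications of Lemma~\ref{l:plant}, with $N=t$, give
\begin{equation}\label{e:tv}
d_{\mathrm{TV}}(V(\omega),Y)\le CkT^{-c}.
\end{equation}

The same bound holds for the sum $V^{(i)}$ with the $i$-th island omitted, which is independent of $Z_i$. By \eqref{e:step1}, the event
\[
\mathcal G_i:=\big\{U(V^{(i)}+h(\cdot-Z_i))\ge e^{\Gamma T}\big\}
\]
therefore has probability at least $1-CkT^{-c}$.

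\medskip\noindent
\textbf{Step 3: continuation in the amplitudes.}
Choose $\delta_1\le\delta_0/2$ so that every ball of radius $1/\delta_0$ meeting $\operatorname{supp}h$ lies in $B(0,1/\delta_1)$. Let $\mathcal E$ be the event that the balls $B(Z_i,1/\delta_1)$ are disjoint and that $Y\in\cV_{Z_i}(1+\eta,\delta_1)$ for all $i$. It does not depend on $\omega$, and $\P(\mathcal E^c)\le Ck^2T^{-c}$.

On $\mathcal E$ we have $V(\omega)\in\cV(1,\delta_0)$ for all $\omega\in\C^k$ with $\max_i|\Im\omega_i|<3$. To see this, note that $|a(\omega_i)-1|\le16\eta$, and that a ball of radius $1/\delta_0$ meets at most one island. If it meets the $i$-th island, use $h(\cdot-Z_i)/(1+2\eta)$ as the real term in \eqref{e:class}. If it meets none, use the real term of $Y$ divided by $1+\eta$. In both cases the error has norm less than $\delta_1+40C_*\eta<\delta_0$.

Hence, on $\mathcal E$ and for large $T$, the plurisubharmonic function
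\[
\psi(\omega):=T^{-1}\log U(V(\omega))-\Gamma-2\kappa
\]
satisfies
\begin{equation}\label{e:bdd}
-\Gamma-2\kappa\le\psi\le0\qquad\text{for }\max_i|\Im\omega_i|<3 .
\end{equation}

Let $\mathsf E_i$ denote the average over $\omega_i\in[-\pi,\pi]$. At $z_0=\mathrm i\operatorname{arcosh}5$ we have $a(z_0)=1$ and $|z_0|<3$. On $\mathcal G_i$, replacing $\omega_i$ by $z_0$ therefore gives a value $\psi\ge-2\kappa$. Apply Lemma~\ref{l:sub}(i) on the rectangle $\{|\Re z|<4,\ |\Im z|<3\}$. It gives an absolute constant $C_2$ with
\begin{equation}\label{e:mean}
\mathsf E_i\psi(\omega)\ge-2C_2\kappa\qquad\text{on }\mathcal E\cap\mathcal G_i .
\end{equation}

\medskip\noindent
\textbf{Step 4: one amplitude has small influence.}
Fix $Y,Z_1,\dots,Z_k$ in $\mathcal E$. For real $\omega$ and $v\in[-1,1]^k$, the function $z\mapsto\psi(\omega+zv)$ is subharmonic on $\{|z|<3\}$ and obeys \eqref{e:bdd}. Apply Lemma~\ref{l:mod} and average over $\omega$. By translation invariance and the boundedness of $\psi$,
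\[
\|\psi(\cdot+\tau v)-\psi\|^2_{L^2(\mathbb T^k)}\le C\sqrt\tau,\qquad0<\tau\le1,
\]
with $C$ independent of $k$. Now average over $v\in[-1,1]^k$ and use Parseval's identity:
\[
\sum_{\mathbf n\in\mathbb Z^k}|\widehat\psi(\mathbf n)|^2\Big(1-\prod_{i:\,n_i\ne0}\frac{\sin(\tau n_i)}{\tau n_i}\Big)\le C\sqrt\tau .
\]
Each factor in the product has modulus at most $1-\tau^2/10$. Take $\tau=k^{-1/2}$. The bracket is then at least $c\,\#\{i:n_i\ne0\}/k$. Therefore
\[
\frac1k\sum_{i=1}^k\|\psi-\mathsf E_i\psi\|^2_{L^2(\mathbb T^k)}
=\sum_{\mathbf n}|\widehat\psi(\mathbf n)|^2\,\frac{\#\{i:n_i\neq0\}}{k}\le Ck^{-1/4}.
\]

On $\mathcal E\cap\mathcal G_i$, the inequality $\psi(\omega)<-(2C_2+1)\kappa$ forces $|\psi-\mathsf E_i\psi|>\kappa$, by \eqref{e:mean}. Use Chebyshev's inequality and average over $i$:
\[
\P\big(\psi(\omega)<-(2C_2+1)\kappa\big)\le Ck^2T^{-c}+C\kappa^{-2}k^{-1/4}\le C(\log T)^{-2}.
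\]
By \eqref{e:tv}, it follows that $\P(U(Y)<e^{(\Gamma-2C_2\kappa)T})\le C(\log T)^{-2}$. Lemma~\ref{l:trunc} then gives \eqref{e:goal}. This completes the proof of \eqref{e:time}.

\medskip\noindent
\textbf{Step 5: removing the maximum.}
Fix a small $\eta>0$ and let $t$ run through $t_i=(1+\eta)^i$. We now work pathwise with $Y=\zeta_L\W^\Lambda$, where $L=T^{1+\eta}$. The estimate \eqref{e:good} and Lemma~\ref{l:trunc} give summable error probabilities. So almost surely, for large $i$, the truncation error on $[0,T]$ is at most $1$, and \eqref{e:growth} holds for $Y$ with $\sigma=\Gamma(1+2\eta)^{2/\chi}$. Hence
\[
\psi(\tau):=T^{-1}\log|u(\tau,0;Y)|-\Gamma-C_3\eta\le0\qquad\text{for }|\tau-T|<3\eta T,
\]
where $C_3$ does not depend on $\eta$.

Since $\Gamma>0$, \eqref{e:time} shows that for large $i$ the maximum of $|u(\cdot,0)|$ over $[0,t_i]$ is attained in $[t_{i-1},t_i]$. Its value is $e^{(\Gamma+o(1))T}$. So $\psi(\tau_0)\ge-2C_3\eta$ for some $\tau_0\in[T/(1+\eta),T]$.

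Rescale the disc to the unit disc and apply Lemma~\ref{l:sub}(i) with $q=\eta$. We get $\psi\ge-C\eta\log(1/\eta)$ on all but a fraction $\eta$ of this interval, with $C$ independent of $\eta$.

As $\eta$ is arbitrary, for each $j$ the times at which the ratio in \eqref{e:density} is below $(2d)^{1/\chi}\Gamma-1/j$ form a set of density zero. A diagonal argument combines these into one set $\mathcal N$. The matching upper bound is contained in \eqref{e:time}. \qed

\appendix
\section{Some technical lemmas}\label{s:app}

The first two lemmas are standard consequences of the Riesz decomposition \cite{Ra}. We include proofs because the dependence of the constants matters.

\begin{lemma}\label{l:sub}
Let $\Omega\subset\C$ be a bounded convex domain, and let $Q\subset\Omega$ be compact and convex. Let $\psi\le0$ be subharmonic on $\Omega$. Let $z_0\in Q$, let $\mathcal I\subset Q$ be a real interval of length $w$, and let $q\in(0,1)$.
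\begin{enumerate}[(i)]
\item Outside a subset of $\mathcal I$ of measure at most $qw$,
\[
\psi\ge C\Big(1+\log^+\frac1{qw}\Big)\psi(z_0),\qquad C=C(\Omega,Q).
\]
The average of $\psi$ over $\mathcal I$ is at least $C(1+\log^+(1/w))\psi(z_0)$.
\item Suppose $\Omega=\{|z-1|<R\}$ with $R\ge4$, $Q=[0,1]$ and $z_0=1$. Then the factor in the displayed inequality can be replaced by $C(1+\log(1/(qw))/\log R)$, with $C$ absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\psi(z_0)>-\infty$. Write $-\psi=H+\int G(\cdot,y)\mu(\mathrm dy)$, where $H\ge0$ is harmonic, $\mu\ge0$, and $G$ is the Green function of $\Omega$. Let $Q'\subset\Omega$ be a compact convex neighborhood of $Q$, and put $g=\inf_{y\in Q'}G(z_0,y)>0$.

By Harnack's inequality, $H$ and the integral over $\Omega\setminus Q'$ are at most $C|\psi(z_0)|$ on $Q$. Also $\mu(Q')\le|\psi(z_0)|/g$, and
\[
G(z,y)\le\log\frac{\operatorname{diam}\Omega}{qw}+\log^+\frac{qw}{|z-y|}.
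\]
The integral of the last term over $z\in\R$ is at most $2qw$. By Markov's inequality, outside a set of measure $qw$,
\[
-\psi(z)\le\Big(C+\frac1g\Big(2+\log\frac{\operatorname{diam}\Omega}{qw}\Big)\Big)|\psi(z_0)| .
\]
This is the first claim in (i), and integrating over $q$ gives the second. For (ii) take $Q'=\{|z-1|\le2\}$. Then $g=\log(R/2)$, and the Harnack constant is at most $3$.
\end{proof}

\begin{lemma}\label{l:mod}
If $\psi$ is subharmonic on $\{|z|<3\}$ and $|\psi|\le M$, then
\[
\int_0^1|\psi(x+\tau)-\psi(x)|\ud x\le CM\sqrt\tau,\qquad0<\tau\le1 .
\]
\end{lemma}

\begin{proof}
On $\{|z|<5/2\}$, $\psi$ is the logarithmic potential of a measure of mass at most $CM$, plus a harmonic function whose gradient is at most $CM$ on $\{|z|\le2\}$. It remains to note that, uniformly in $|y|\le5/2$,
\[
\int_0^1\big|\log|x+\tau-y|-\log|x-y|\big|\ud x\le C\tau\log(e/\tau).\qedhere
\]
\end{proof}

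\begin{proof}[Proof of Proposition \ref{p:scalar}]
Rescaling space replaces $(\nu,\theta)$ by $(2,\theta(\nu/2)^{-\alpha/2})$, and $\Gamma^\chi$ is proportional to $\theta$ by \eqref{e:scale}. So let $\nu=2$ and $\theta=1$. Note that $\chi/2=r+b(1-\alpha/4)$.

Let $\|g\|_2=1$ and $k=\|\nabla g\|_2^2$. Under $L^2$-preserving dilations, $\|g^2\|_\cH$ scales like $k^{\alpha/4}$. For $k=1$ it is bounded, since $|\widehat{g^2}(\xi)|\le C/(1+|\xi|)$ and $\alpha<2$. Hence $0<\mathcal M<\infty$, and
\begin{equation}\label{e:GN}
\sup_{\|g\|_2=1}\frac{\|g^2\|_\cH}{y+\|\nabla g\|_2^2}=\Big(\frac{\mathcal M}{y}\Big)^{1-\alpha/4},\qquad y>0 .
\end{equation}
Moreover, $\|g^2\|_\cH$ is the supremum of $\int hg^2$ over profiles with $\|h\|_*\le1$.

Suppose $\sigma>0$ and $\sigma^{\chi/2}<\mathcal M^{1-\alpha/4}$. By \eqref{e:GN} with $y=\sigma^b$, there is such a profile for which the top of the spectrum of $\Delta+\sigma^{-r}h$ exceeds $\sigma^b$. For some $a\in(0,1)$, $\sigma^b$ is then an eigenvalue of $\Delta+\sigma^{-r}ah$. So $\Gamma\ge\sigma$, which proves the lower bound.

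Conversely, let $r\ge0$, so that $\chi>b$. Let $\lambda=|\lambda|e^{\mathrm i\omega}$, $|\omega|<\pi/2$, be an unstable eigenvalue of a profile with $\|h\|_*\le1$. Normalize the eigenfunction by $\|f\|_2=1$, and put $k=\|\nabla f\|_2^2$. Pair \eqref{e:eig} with $\bar f$, and apply \eqref{e:GN} to $|f|$:
\[
|\lambda|^r|\lambda^b+k|\le\big\||f|^2\big\|_\cH\le(|\lambda|^b+k)\big(\mathcal M/|\lambda|^b\big)^{1-\alpha/4}.
\]
We have $|\lambda^b+k|\ge(|\lambda|^b+k)\cos(b\omega/2)$. By concavity of $\log\cos$,
\[
\cos(b\omega/2)\ge(\cos\omega)^{b/2}\ge(\cos\omega)^{\chi/2}.
\]
Therefore $(\Re\lambda)^{\chi/2}\le\mathcal M^{1-\alpha/4}$, which is the upper bound.
\end{proof}

\end{document}
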